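\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\Chat}{\hat{C}}
\newcommand{\Crep}{\check{C}}
\newcommand{\Ctil}{\tilde{C}}
\newcommand{\CC}{\mathcal{C}_C}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\smod}{\operatorname{\underline{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[On the modules over a cluster repetitive algebra]
{On the modules over a cluster repetitive algebra:\\ a short proof}
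\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Assem, Br\"ustle and Schiffler links the modules over the
repetitive, the cluster repetitive and the cluster-tilted algebra of a
tilted algebra. We derive the whole theorem from one formula for complexes
of three projective modules. The proof uses neither the triangulated
structure of the cluster category nor any theorem on cluster tilting or on
coverings.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Cluster-tilted algebras \cite{BMR,CCS} first appeared as endomorphism
algebras in the cluster categories of \cite{BMRRT,CCS}. By \cite{ABS1}, they
are the algebras $\Ctil=C\ltimes\Ext^2_C(DC,C)$ with $C$ tilted. Such an
algebra has an infinite cyclic Galois covering $\Crep$, the cluster
repetitive algebra. It was defined by Assem, Br\"ustle and Schiffler
\cite{ABS2} on the model of the repetitive algebra $\Chat$ of Hughes and
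Waschb\"usch \cite{HW}.

Our purpose is to give a short proof of the main theorem of \cite{ABS2}. To
state it, consider the functor $F=\tau^{-1}\Omega^{-1}$ on the stable
category $\smod\Chat$, the orbit category $\CC=(\smod\Chat)/F$ and the
projection $\hat\pi:\md\Chat\to\CC$. Put
$\phi=\bigoplus_{i\in\ZZ}\sHom_{\Chat}(F^iC,-)$, and write $G_\lambda$ for
the push-down along $\Crep\to\Ctil$. Let $\cJ$ be the ideal of those
morphisms of $\md\Chat$ which factor through a finite direct sum of
projective modules and of modules $\tau^{1-i}\Omega^{-i}C$, $i\in\ZZ$.

\begin{thm}[\cite{ABS2}]\label{main}
For every tilted algebra $C$, the square
\[
\xymatrix@C=80pt@R=35pt{
\md\Chat \ar[r]^{\phi} \ar[d]_{\hat\pi} & \md\Crep \ar[d]^{G_\lambda} \\
\CC \ar[r]^{\Hom_{\CC}(\hat\pi C,-)} & \md\Ctil
}
\]
commutes and its four functors are dense. The functor $\phi$ is full with
kernel $\cJ$, so that it induces an equivalence
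$\md\Chat/\cJ\cong\md\Crep$.
\end{thm}

The proof in \cite{ABS2} starts from the bottom row. It obtains both the
kernel of $\phi$ and the density of $G_\lambda$ from the equivalence of Buan,
Marsh and Reiten \cite{BMR}. That equivalence rests in turn on the tilting
theory of \cite{BMRRT} and on Keller's theorem \cite{K}, proved with
differential graded categories, that the cluster category is triangulated.
The treatments of this covering by Koenig and Zhu \cite{KZ} and by Zhu
\cite{Z} also use Keller's theorem. For the top row alone one can avoid the
cluster category, by combining \cite[Corollary 4.4]{KZ} with Iyama's theorem
\cite[Theorem 1.23]{I} that the $F^iC$ generate a cluster tilting
subcategory. There, rigidity, functorial finiteness and maximality are
established one after the other, and the density of $G_\lambda$ remains to be
proved.

We start from the top row and assume none of these results. Each $F$-orbit of
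indecomposable objects of $\smod\Chat\cong\cD^b(\md C)$ contains a complex of
projective $C$-modules
$P^{-2}\xrightarrow{\,d'\,}P^{-1}\xrightarrow{\,d\,}P^0$ on which $\phi$
takes the value
\[
\operatorname{Coker}d\ \oplus\ \operatorname{Ker}(\nu d'),
\]
where $\nu$ is the Nakayama functor. We use this formula in two ways. First,
it vanishes exactly when $d$ is a split epimorphism and $d'$ a split
monomorphism. This determines the objects killed by $\phi$, and takes the
place of cluster tilting theory. Second, it has only two terms, so that an
indecomposable $\Crep$-module meets at most two consecutive copies of $C$.
Any $\Ctil$-module can then be lifted to $\Crep$ by stacking three copies of
it and decomposing the result. This takes the place of Keller's theorem. The
results we quote are the classical facts on derived categories listed in
section \ref{quoted}, on which \cite{ABS2} relies as well.

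Several ingredients are borrowed, although all are proved here. Playing a
complex of projectives against its image under $\nu$ is an idea from
\cite[Section 5]{I}, and Proposition \ref{vanishing} is a case of the theorem
proved there; see also \cite[Section 5]{KR}. The bimodule computation in
Lemma \ref{algebras} comes from \cite{ABS1}. The proof of Theorem
\ref{derived} is the standard argument of \cite{BMR} and \cite[2.1]{KR}.
Decomposing a truncated pull-up is the idea behind the density theorem for
locally support-finite coverings \cite{DLS,DS}; our point is that, with two
layers, a single decomposition already gives the answer. The two layers of a
$\Ctil$-module can also be found from the splitting torsion pair in $\md C$,
compare \cite{R}. Finally, the bound on supports in Corollary \ref{layers} is
known from \cite[Section 4]{ABS2} and \cite[Section 3]{JP}. In those papers
it is a consequence of the density of $G_\lambda$, whereas we argue in the
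opposite direction.

Section \ref{s1} contains the definitions and the quoted facts. The formula
and the description of $\md\Crep$ are in section \ref{s2}. Section \ref{s3}
treats the push-down functor and concludes the proof.

\section{The algebras and their categories}\label{s1}

\subsection{Notation}
We work over an algebraically closed field $k$ and put $D=\Hom_k(-,k)$.
Modules are finite dimensional right modules, and $fg$ means $g$ followed by
$f$. For a class $\mathcal X$ of objects, $\add\mathcal X$ consists of the
direct summands of finite direct sums of objects of $\mathcal X$. We fix a
finite dimensional hereditary algebra $A$, a tilting $A$-module $T$ and the
tilted algebra $C=\End_AT$. We write $E$ for the $C$-$C$-bimodule
$\Ext^2_C(DC,C)$, so that $\Ctil=C\ltimes E$.

\subsection{The two repetitive algebras}
Let $Q$ be a $C$-$C$-bimodule. Consider the $\ZZ\times\ZZ$-matrices with
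finitely many non-zero entries, taken from a copy $C_i$ of $C$ in position
$(i,i)$ and from a copy $Q_i$ of $Q$ in position $(i,i-1)$. They form an
algebra in which $Q_iQ_{i-1}=0$. This algebra is $\Chat$ if $Q=DC$, and
$\Crep$ if $Q=E$. We view $C$ as a $\Chat$-module through $C_0$.

Let $\epsilon_i\in\Crep$ be the identity of $C_i$. A $\Crep$-module $L$ is
the direct sum of its \emph{layers} $L_i=L\epsilon_i$. It amounts to a family
of $C$-modules $L_i$, almost all zero, with $C$-linear multiplication maps
$L_i\otimes_CE\to L_{i-1}$ such that $(L_iE)E=0$. The push-down functor
forgets the layers: $G_\lambda L$ is the space $\bigoplus_iL_i$, on which
$(c,e)\in\Ctil$ acts by $x\mapsto xc+xe$, and $G_\lambda f=f$ for a morphism
$f$.

\subsection{The derived category}\label{quoted}
Let $\cD=\cD^b(\md C)$. An unadorned $\Hom$ refers to $\cD$. We use the
following facts.
\begin{itemize}
\item[(D1)] The algebra $C$ has finite global dimension
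\cite[VIII.3.2]{ASS}, and there is a triangle equivalence
$\cD^b(\md A)\cong\cD$ sending $T$ to $C$ \cite[III.2.10]{H}. Every object of
$\cD^b(\md A)$ is a finite direct sum of shifts of indecomposable $A$-modules
\cite[I.5.2]{H}.
\item[(D2)] The functor $\nu=-\otimes_CDC$ is an equivalence from projective
to injective $C$-modules. Applied termwise to bounded complexes of
projectives, it gives a triangle autoequivalence of $\cD$ which is a Serre
functor, that is, $\Hom(X,\nu Y)\cong D\Hom(Y,X)$ naturally in $X$ and $Y$
\cite[I.4.6]{H}.
\item[(D3)] The stable category $\smod\Chat$ is triangulated with shift
$\Omega^{-1}$, and there is a triangle equivalence $\smod\Chat\cong\cD$
sending $C$ to $C$ \cite[II.4.9]{H}.
\end{itemize}
We identify $\smod\Chat$ with $\cD$. The Auslander-Reiten formula says that
$\Omega^{-1}\tau$ is a Serre functor on $\smod\Chat$, so it is isomorphic to
$\nu$ by Yoneda's lemma. Hence $F=\tau^{-1}\Omega^{-1}$ satisfies
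\begin{equation}\label{F}
F^{-1}\cong\nu[-2]\qquad\text{and}\qquad
\tau^{1-i}\Omega^{-i}C\cong F^{i-1}C[1].
\end{equation}
As usual, we treat $F$ as an automorphism, which it is on a skeleton.

\subsection{The functors}
The orbit category $\CC$ has the objects of $\cD$ and the morphism spaces
\[
\Hom_{\CC}(X,Y)=\bigoplus_{i\in\ZZ}\Hom(F^iX,Y).
\]
The composite of $g:F^jX\to Y$ and $f:F^iY\to Z$ is $f\circ F^ig$. We need
$\CC$ only as a $k$-linear category. Let $p:\md\Chat\to\cD$ and
$\pi:\cD\to\CC$ be the projections, and put
\[
\Phi X=\bigoplus_{i\in\ZZ}\Hom(F^iC,X)\quad(X\in\cD),\qquad\quad
\cP=\add\{F^iC\}_{i\in\ZZ}.
\]
Thus $\hat\pi=\pi p$ and $\phi=\Phi p$. The functor $\Phi$ takes triangles to
long exact sequences, and $\Phi FX\cong\Phi X$ as vector spaces. The action
of $\Crep$ on $\Phi X$ is described in section \ref{action}.

\section{The passage from the derived category}\label{s2}

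\subsection{}
By (D1), an indecomposable object $X$ of $\cD$ corresponds to $M[n]$ for an
$A$-module $M$ and a unique integer $n$. We call $n$ the \emph{height} $h(X)$
of $X$.

\begin{lem}\label{height}
Let $X\in\cD$ be indecomposable.
\begin{itemize}
\item[(a)] If the cohomology $H^j(X)=\Hom(C,X[j])$ is non-zero, then
$h(X)+j\in\{0,1\}$.
\item[(b)] $h(F^{-1}X)<h(X)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $A$ is hereditary, a non-zero morphism between indecomposable objects
raises the height by $0$ or $1$. This gives (a), because the indecomposable
summands of $C$ have height $0$. It also gives (b), because
$\Hom(X,F^{-1}X[2])\cong\Hom(X,\nu X)\cong D\End X\neq0$.
\end{proof}

Call an indecomposable object $X$ \emph{centred} if
$h(F^{-1}X)\le0<h(X)$. By (b), the height increases strictly along each
$F$-orbit. So each orbit contains a centred object, and the indecomposable
summands of $C[1]$ and of $FC$ are centred. If $X$ is centred and $i\neq0,1$,
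then $h(F^{-i}X)\notin\{0,1\}$, so that $\Hom(F^iC,X)\cong H^0(F^{-i}X)=0$ by
(a). Hence, for $X$ centred,
\begin{equation}\label{formula}
\Phi X=\Hom(C,X)\oplus\Hom(FC,X)\ \cong\ H^0(X)\oplus H^{-2}(\nu X).
\end{equation}
In particular, $\Phi X$ is finite dimensional for every $X\in\cD$.

\subsection{}
The objects killed by $\Phi$ can be read off from this formula.

\begin{prop}\label{vanishing}
An object $X$ of $\cD$ satisfies $\Phi X=0$ if and only if $X\in\cP[1]$.
\end{prop}

\begin{proof}
Both conditions are invariant under $F$ and can be tested on indecomposable
summands. As the indecomposable summands of $C[1]$ are centred, it is enough
to show that a centred object $X$ satisfies $\Phi X=0$ if and only if
$X\in\add C[1]$.

Represent $X$ by a complex of projectives $P^a\to\cdots\to P^b$, with
$b-a\ge0$ as small as possible. Then
\[
H^b(X)\neq0\qquad\text{and}\qquad H^a(\nu X)\neq0.
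\]
This is clear if $a=b$, so let $a<b$. If $H^b(X)=0$, then $P^{b-1}\to P^b$ is
a split epimorphism. If $H^a(\nu X)=0$, then $\nu P^a\to\nu P^{a+1}$ is a
monomorphism between injectives, hence splits, and so $P^a\to P^{a+1}$ is a
split monomorphism by (D2). In both cases, removing a contractible summand
would shorten the complex.

We have $h(X)\ge1$ and $h(\nu X)=h(F^{-1}X)+2\le2$, so Lemma \ref{height}(a)
yields
\[
-2\le a\le b\le0.
\]
Therefore $H^0(X)=0$ if and only if $b\le-1$, and $H^{-2}(\nu X)=0$ if and
only if $a\ge-1$. By \eqref{formula}, $\Phi X=0$ if and only if $a=b=-1$,
that is, $X\in\add C[1]$.
\end{proof}

\subsection{}\label{action}
We next make explicit the module structures which occur in Theorem
\ref{main}.

\begin{lem}\label{algebras}
There are isomorphisms of algebras
$\Crep\cong\bigoplus_{i,j}\Hom(F^jC,F^iC)$ and $\Ctil\cong\End_{\CC}(\pi C)$.
With the resulting actions, $\Phi$ is a functor from $\cD$ to $\md\Crep$ and
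$G_\lambda\Phi=\Hom_{\CC}(\pi C,\pi(-))$.
\end{lem}

\begin{proof}
Formula \eqref{formula}, applied to the summands of $FC$, shows that
$\Hom(F^jC,F^iC)=0$ unless $j=i$ or $j=i-1$. Moreover,
\[
\Hom(C,C)=C\qquad\text{and}\qquad\Hom(F^{-1}C,C)\cong\Hom(DC[-2],C)=E.
\]
The latter is an isomorphism of bimodules, because $\nu$ takes left
multiplication by $c$ on $C$ to left multiplication by $c$ on $DC$. This
identifies $\End_{\CC}(\pi C)$ with $C\ltimes E$. The first isomorphism sends
$c\in C_i$ to $F^ic:F^iC\to F^iC$ and $e\in E_i$ to $F^ie:F^{i-1}C\to F^iC$.

Composition now makes $\Phi X$ a $\Crep$-module with layers $\Hom(F^iC,X)$.
The spaces $G_\lambda\Phi X$ and $\Hom_{\CC}(\pi C,\pi X)$ are equal. In
both, $(c,e)$ sends $f:F^iC\to X$ to $f\circ F^ic+f\circ F^ie$, and a
morphism $g:X\to Y$ sends $f$ to $gf$.
\end{proof}

We have $\Phi(F^iC)=\epsilon_i\Crep$ and
$\Hom_{\Crep}(\epsilon_i\Crep,\Phi Y)\cong(\Phi Y)_i=\Hom(F^iC,Y)$. So every
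$\Crep$-module is a quotient of some $\Phi U$ with $U\in\cP$, and $\Phi$
induces bijections
\begin{equation}\label{yoneda}
\Hom(U,Y)\xrightarrow{\ \cong\ }\Hom_{\Crep}(\Phi U,\Phi Y)
\qquad(U\in\cP,\ Y\in\cD).
\end{equation}

\subsection{}
The description of $\md\Crep$ is now formal.

\begin{thm}\label{derived}
The functor $\Phi:\cD\to\md\Crep$ is dense and full. A morphism is killed by
$\Phi$ if and only if it factors through an object of $\cP[1]$.
\end{thm}

\begin{proof}
By \eqref{yoneda}, a $\Crep$-module $L$ is the cokernel of $\Phi v$ for some
$v:V\to U$ in $\cP$. Let $X$ be a cone of $v$. Since $\Phi(V[1])=0$ by
Proposition \ref{vanishing}, we get $\Phi X\cong L$. Thus $\Phi$ is dense.

Now let $X,Y\in\cD$ be arbitrary. By \eqref{yoneda}, there is $u:U\to X$ with
$U\in\cP$ and $\Phi u$ surjective. Complete it to a triangle
\[
V\xrightarrow{\ v\ }U\xrightarrow{\ u\ }X\longrightarrow V[1].
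\]
The exact sequence $\Phi U\to\Phi X\to\Phi(V[1])\to\Phi(U[1])=0$ gives
$\Phi(V[1])=0$, so $V\in\cP$ by Proposition \ref{vanishing}. Thus
\eqref{yoneda} applies to both $U$ and $V$.

Given $g:\Phi X\to\Phi Y$, write $g\circ\Phi u=\Phi t$ with $t:U\to Y$. Then
$\Phi(tv)=0$, hence $tv=0$, hence $t=fu$ for some $f:X\to Y$. As $\Phi u$ is
surjective, $g=\Phi f$. Thus $\Phi$ is full.

If $f:X\to Y$ satisfies $\Phi f=0$, then $fu=0$ by \eqref{yoneda}, so $f$
factors through $V[1]\in\cP[1]$. The converse holds by Proposition
\ref{vanishing}.
\end{proof}

\begin{cor}\label{layers}
Every indecomposable $\Crep$-module is concentrated in two consecutive
layers.
\end{cor}

\begin{proof}
Since $\Phi$ is dense and additive, such a module is isomorphic to
$\Phi(F^mX)$ with $X$ centred and $m\in\ZZ$. By \eqref{formula}, its layer
$\Hom(F^iC,F^mX)$ is zero unless $i=m$ or $i=m+1$.
\end{proof}

\begin{example}
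Let $C$ be the algebra of the quiver
$1\xrightarrow{\alpha}2\xrightarrow{\beta}3$ with $\alpha\beta=0$. Write
$P_x$, $I_x$, $S_x$ for the indecomposable projective, injective and simple
modules at $x$. The complex $X=(P_3\to P_2\to P_1)$, in degrees $-2,-1,0$, is
the projective resolution of $S_1$, and
$\nu X=(I_3\to I_2\to I_1)\cong S_3[2]$. As $S_3=P_3$, the object
$X\cong FP_3$ is centred. By \eqref{formula}, the projective $\Crep$-module
$\Phi X$ has $S_1$ in layer $0$ and $S_3$ in layer $1$.
\end{example}

\section{The push-down functor and the main theorem}\label{s3}

\subsection{}
Corollary \ref{layers} is all that we need in order to lift $\Ctil$-modules.

\begin{prop}\label{push}
The functor $G_\lambda:\md\Crep\to\md\Ctil$ is dense.
\end{prop}

\begin{proof}
Let $M$ be a $\Ctil$-module. Let $N$ be the $\Crep$-module with
$N_1=N_0=N_{-1}=M$ and all other layers zero, in which
$N_1\otimes_CE\to N_0$ and $N_0\otimes_CE\to N_{-1}$ are both given by the
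action of $E$ on $M$. By Corollary \ref{layers}, no indecomposable summand of
$N$ meets both of the layers $1$ and $-1$. Hence
\[
N=N'\oplus N''\qquad\text{with}\qquad N'_1=0\quad\text{and}\quad N''_{-1}=0.
\]
The middle layer gives a decomposition of $C$-modules $M=M'\oplus M''$, where
$M'=N'_0$ and $M''=N''_0$. Since $N''_1=M$, we have $ME\subseteq M''$. Since
$N''_{-1}=0$, we have $M''E=0$. So the action of $E$ on $M$ defines a
$\Crep$-module $L$ with the two layers $L_1=M'$ and $L_0=M''$, and
$G_\lambda L=M$.
\end{proof}

\subsection{}
It remains to return from the stable category to $\md\Chat$.

\begin{proof}[Proof of Theorem \ref{main}]
The square commutes by Lemma \ref{algebras}, since $\phi=\Phi p$ and
$\hat\pi=\pi p$. The projections $p$ and $\pi$ are dense and $p$ is full.
Hence $\hat\pi$ is dense and, by Theorem \ref{derived}, $\phi$ is full and
dense. The functor $G_\lambda$ is dense by Proposition \ref{push}. Therefore
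$\Hom_{\CC}(\hat\pi C,-)\circ\hat\pi=G_\lambda\phi$ is dense, and so is
$\Hom_{\CC}(\hat\pi C,-)$.

By \eqref{F}, we have $\cP[1]=\add\{\tau^{1-i}\Omega^{-i}C\}_{i\in\ZZ}$ in
$\cD$. Thus $\phi$ kills these modules, as well as the projective ones, and
so it kills $\cJ$. Conversely, suppose that $\phi f=0$. By Theorem
\ref{derived}, $pf$ factors through a finite direct sum $Z$ of modules
$\tau^{1-i}\Omega^{-i}C$. As $p$ is full, $f$ is the sum of a morphism which
factors through $Z$ and one which factors through a projective
$\Chat$-module $P$. Then $f$ factors through $Z\oplus P$, so $f\in\cJ$.

Being full and dense with kernel $\cJ$, the functor $\phi$ induces an
equivalence $\md\Chat/\cJ\cong\md\Crep$.
\end{proof}

\end{document}
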